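\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}

\begin{document}

\title[Optimal detection rates for Chatterjee's coefficient]{Kernel estimators of Chatterjee's coefficient: arbitrary copulas and optimal detection rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
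Azadkia and Dette (2026) proved that the kernel estimator of Chatterjee's dependence coefficient is asymptotically normal under independence if its bandwidth satisfies $nh_1^2\to\infty$. They also found its local power against Gaussian copulas, with detection rates approaching $n^{-3/8}$. We derive a stochastic expansion of this estimator which holds whenever $h_1\to0$ and $nh_1\to\infty$ and is uniform over all copulas. It shows that the rate $n^{-3/8}$ is attained and that no such bandwidth does better, even with permutation critical values.

The obstacle is a single boundary term, which disappears if the estimator is centred before it is squared. The centred estimator is asymptotically normal at the rate $n\sqrt{h_1}$, and we obtain its exact local power. With a suitable bandwidth it detects any Gaussian correlations with $\sqrt n|\rho_n|\to\infty$. It also attains the minimax separation rate $n^{-4\beta/(4\beta+1)}$, measured by Chatterjee's coefficient, over classes of smoothness $\beta>1/4$. As a by-product, the central limit theorem of Lin and Han (2023) is extended from $M=o(n^{1/4})$ to $M=o(n)$ neighbours.
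\end{abstract}

\maketitle

\noindent\textit{Keywords and Phrases: Dependence measure; Independence testing; Copulas; Minimax separation rate.}

\section{Introduction}

Let $X$ and $Y$ be real random variables with continuous marginals and copula $C$. The coefficient
\begin{equation}\label{r}
r(C)=6\int_{[0,1]^2}(\partial_1C(u,v))^2\,du\,dv-2
\end{equation}
of Dette, Siburg and Stoimenov (2013) is $0$ exactly under independence, and it is $1$ exactly when $Y$ is a function of $X$. It became widely used after Chatterjee (2021) found a simple rank estimator of it. One would like the same statistic to estimate $r$ and to provide a powerful test of independence.

Chatterjee's statistic is weak in the second role (Shi, Drton and Han, 2022). Auddy, Deb and Nandy (2024) showed, under H\"older and moment conditions, that it detects alternatives only if $r$ is at least of order $n^{-1/2}$. For a Gaussian correlation $\rho_n$ this means the order $n^{-1/4}$. Lin and Han (2023) used $M$ right nearest neighbours. They proved a null central limit theorem for $M=o(n^{1/4})$, and they showed that for much larger $M$ a simulation-based test detects Gaussian correlations within a logarithmic factor of $n^{-1/2}$. Zhang, Chen and Zhu (2022) averaged within slices of $c$ observations and obtained a normal null limit at the rate $\sqrt{nc}$. For efficient estimation of $r$ away from independence, see Dette and Han (2026).

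Our starting point is the work of Azadkia and Dette (2026) on the kernel estimator $\hat r_n$ of Dette et al.\ (2013), which has bandwidths $h_1$ and $h_2$. They proved asymptotic normality under independence at the rate $\sqrt{n/h_1}$, assuming $nh_1^2\to\infty$. For Gaussian copulas, kernels of bounded variation and $nh_1^{2+\eta}\to\infty$, they identified the detection boundary $(h_1/n)^{1/4}$, whose exponent approaches $3/8$. They asked whether a permutation test based on $\hat r_n$ can come close to $n^{-1/2}$.

Our first contribution is an expansion of $\hat r_n$ for all bandwidths with $h_1\to0$ and $nh_1\to\infty$, and for every sequence of copulas (Theorem~\ref{thm:main}). The copulas need not have densities, and the kernel need not be of bounded variation. The expansion contains the null limit and the power results just quoted. It shows that the best Gaussian detection boundary of $\hat r_n$ is exactly $n^{-3/8}$, so the question above has a negative answer. It also exhibits a linear boundary term which the symmetry of the Gaussian model conceals, and which can drive the power to zero against smooth alternatives.

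Our second contribution is a centred estimator $\check r_n$ without this term. Its Gaussian detection boundary is $(n^2h_1)^{-1/4}$, which can be any rate slower than $n^{-1/2}$, and its null limit is normal throughout. We give its local power for general alternatives and show that it attains the minimax separation rate in terms of $r$ (Theorem~\ref{thm:minimax}). We are not aware of an earlier estimator of $r$ for which such optimality has been proved. The same method closes the gap in the central limit theorem of Lin and Han (Proposition~\ref{prop:LH}).

The rates $n\sqrt{h_1}$ and $n^{-4\beta/(4\beta+1)}$ are familiar from smoothing tests (H\"ardle and Mammen, 1993; Ingster, 1993; Guerre and Lavergne, 2002). Minimax independence tests for distances between densities are due to Berrett, Kontoyiannis and Samworth (2021) and Kim, Balakrishnan and Wasserman (2022), among others. The difficulty in the present problem is to control both sets of ranks, under non-contiguous alternatives, to an accuracy close to $1/n$.

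\section{Two kernel-type estimators and their null distributions}\label{sec2}

Consider $n$ independent copies of $(X,Y)$, and let $\pi_i$ be the $Y$-rank of the observation with $X$-rank $i$. For a kernel $K$ with integral $\bar K(t)=\int_{-\infty}^tK(z)\,dz$, put
\[
w_i(u)=\frac1{nh_1}K\Bigl(\frac{u-i/n}{h_1}\Bigr),\qquad
g_k(v)=\bar K\Bigl(\frac{v-k/n}{h_2}\Bigr),\qquad
\bar g=\frac1n\sum_{k=1}^ng_k .
\]
We allow $h_2=0$, in which case $\bar K((v-t)/h_2)$ means $\one\{t\le v\}$. The estimator of Dette et al.\ (2013) is
\[
\hat r_n=6\int_{[0,1]^2}\Bigl(\sum_{i=1}^nw_i(u)g_{\pi_i}(v)\Bigr)^2du\,dv-2 .
\]
Since $\int_0^1\partial_1C(u,v)\,du=v$, the coefficient \eqref{r} also equals $6\int(\partial_1C(u,v)-v)^2\,du\,dv$. This suggests the \emph{centred estimator}
\[
\check r_n=6\int_{[0,1]^2}\Bigl(\sum_{i=1}^nw_i(u)\{g_{\pi_i}(v)-\bar g(v)\}\Bigr)^2du\,dv .
\]

\begin{assump}\label{A1}
$K$ is a bounded, symmetric probability density which vanishes outside $[-1,1]$.
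\end{assump}

\begin{assump}\label{A2}
As $n\to\infty$, we have $h_1\to0$, $nh_1\to\infty$ and $h_2\to0$.
\end{assump}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2([0,1])$ or $L^2([0,1]^2)$, and we set $A_{ij}=\langle w_i,w_j\rangle$. Under independence $\pi$ is a uniform permutation, and the means of $\check r_n$ and $\hat r_n$ are
\begin{align*}
\check b_n&=\frac6n\sum_k\|g_k-\bar g\|^2\Bigl(\sum_iA_{ii}-\frac1{n-1}\sum_{i\ne j}A_{ij}\Bigr),\\
b_n&=\check b_n+6\|\bar g\|^2\sum_{i,j}A_{ij}-2 .
\end{align*}
Both tend to zero (see Appendix~\ref{app:weights}). Define
\[
\chi(t)=1-\int_{-t}^1K(z)\bar K(z+t)\,dz,\qquad
\sigma_0^2=\frac2{45}\int_0^2\chi^2,\qquad
\kappa=\int(K*K)^2 .
\]
The function $\chi$ is continuous and non-negative with $\chi(0)=5/8$, so $\sigma_0>0$. The relevant variances are
\begin{equation}\label{sigma}
\check\sigma_n^2=\frac{4\kappa}{5n^2h_1},\qquad
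\sigma_n^2=144\,\sigma_0^2\,\frac{h_1}n+\frac{4\kappa}{5n^2h_1}.
\end{equation}

\begin{thm}\label{thm:null}
Under Assumptions~\ref{A1} and~\ref{A2}, if $X$ and $Y$ are independent, then
\[
\frac{\hat r_n-b_n}{\sigma_n}\tod\mathcal N(0,1)
\qquad\text{and}\qquad
\frac{\check r_n-\check b_n}{\check\sigma_n}\tod\mathcal N(0,1).
\]
\end{thm}

\begin{remark}[The condition $nh_1^2\to\infty$]
Under this condition the first term of $\sigma_n^2$ dominates, and we recover the null limit of Azadkia and Dette (2026). Their normalisation fails without it. If $nh_1^2\to c\in(0,\infty)$, the level of their test tends to
\[
1-\Phi\bigl(u_{1-\alpha}\{1+\kappa/(180\sigma_0^2c)\}^{-1/2}\bigr),
\]
where $\Phi$ is the standard normal distribution function and $u_{1-\alpha}=\Phi^{-1}(1-\alpha)$. For $\alpha<1/2$ this exceeds $\alpha$. Their simulations with $h_1=n^{-0.495}$ have $nh_1^2<1.15$, and they do report more rejections with normal than with permutation critical values.
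\end{remark}

Theorem~\ref{thm:null} yields two tests of asymptotic level $\alpha$. They reject independence if
\begin{align}
\hat r_n-b_n&>\sigma_nu_{1-\alpha},\label{test1}\\
\check r_n-\check b_n&>\check\sigma_nu_{1-\alpha},\label{test2}
\end{align}
respectively.

A variance with two terms as in \eqref{sigma} was found earlier by Lin and Han (2023) for their statistic
\[
\xi_{n,M}=-2+\frac{6\sum_{i=1}^n\sum_{k=1}^M\min\{\pi_i,\pi_{j_k(i)}\}}{(n+1)\{nM+M(M+1)/4\}},
\]
where $j_k(i)=i+k$ if $i+k\le n$ and $j_k(i)=i$ otherwise. They proved normality for $M=o(n^{1/4})$. That restriction can be removed.

\begin{prop}\label{prop:LH}
If $X$ and $Y$ are independent, $M\to\infty$ and $M/n\to0$, then
\[
\Bigl(\frac2{5nM}+\frac{8M}{15n^2}\Bigr)^{-1/2}\xi_{n,M}\tod\mathcal N(0,1).
\]
\end{prop}

\section{Local power analysis}\label{sec3}

Now let the copula $C_n$ of the sample depend on $n$. For a copula $C$, choose a version $\tau$ of $\partial_1C$ such that each $\tau(u,\cdot)$ is the distribution function of a law on $[0,1]$. Put $\Delta_C(u,v)=\tau(u,v)-v$ on $[0,1]^2$, so that $r(C)=6\|\Delta_C\|^2$. Functions on $[0,1]$ are extended by zero, and we define
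\[
(S_lf)(t)=\int K(z)f(t-h_lz)\,dz,\qquad t\in[0,1],\quad l=1,2 .
\]
These operators are contractions of $L^2([0,1])$ which converge strongly to the identity. On functions of $(u,v)$, $S_1$ acts on $u$ and $S_2$ on $v$. Finally, let
\begin{equation}\label{xi}
x_i=n\sum_{j=1}^nA_{ij}-\frac1{nh_1}\sum_{k\in\mathbb Z}(K*K)\Bigl(\frac k{nh_1}\Bigr),
\qquad x(u)=x_{\lceil nu\rceil}.
\end{equation}
The function $x$ is bounded and vanishes outside two boundary strips of width about $2h_1$ (Lemma~\ref{lem:weights}). An alternative acts on the estimators through
\[
\mu_n(C)=6\|S_1S_2\Delta_C\|^2,\qquad
\lambda_n(C)=12\int_0^1x(u)\,\langle\bar g,S_2\Delta_C(u,\cdot)\rangle\,du .
\]
The first is a smoothed version of $r(C)$. The second is linear in $\Delta_C$, can have either sign, and is $O(\sqrt{h_1r(C)})$.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $(C_n)$ be any sequence of copulas. The samples can be realised together with random variables $Z_n$ and $\check Z_n$, whose laws do not depend on $C_n$ and converge to $\mathcal N(0,1)$, such that
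\begin{align}
\hat r_n-b_n&=\mu_n(C_n)+\lambda_n(C_n)+\sigma_nZ_n+o_P\{\sigma_n+r(C_n)\},\label{exp1}\\
\check r_n-\check b_n&=\mu_n(C_n)+\check\sigma_n\check Z_n+o_P\{\check\sigma_n+r(C_n)\}.\label{exp2}
\end{align}
\end{thm}

As the sequence is arbitrary, the remainders are uniform over all copulas. For a constant sequence, the theorem shows that both estimators are consistent for $r(C)$, whatever $C$ is.

Call $(C_n)$ \emph{regular} if the functions $\Delta_{C_n}/\|\Delta_{C_n}\|$ with $r(C_n)>0$ lie in a compact subset of $L^2([0,1]^2)$. An example is $\Delta_{C_n}=\theta_n\{\dot\Delta+o(1)\}$ in $L^2$, with $\dot\Delta\ne0$ fixed and $\theta_n$ arbitrary.

\begin{cor}\label{cor:power}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}
\item[(a)] If $r(C_n)=O(\sigma_n)$, the power of the test \eqref{test1} is
\[
\Phi\bigl(\{\mu_n(C_n)+\lambda_n(C_n)\}/\sigma_n-u_{1-\alpha}\bigr)+o(1).
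\]
\item[(b)] If $r(C_n)=O(\check\sigma_n)$, the power of the test \eqref{test2} is $\Phi(\mu_n(C_n)/\check\sigma_n-u_{1-\alpha})+o(1)$.
\item[(c)] If $(C_n)$ is regular, then for any order of $r(C_n)$ the power of \eqref{test2} is
\[
\Phi\bigl(r(C_n)/\check\sigma_n-u_{1-\alpha}\bigr)+o(1).
\]
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:gauss}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $C_n$ be the Gaussian copula with arbitrary correlation $\rho_n\in(-1,1)$. The powers of the tests \eqref{test1} and \eqref{test2} are, respectively,
\[
\Phi\Bigl(\frac{\sqrt3\,\rho_n^2}{\pi\sigma_n}-u_{1-\alpha}\Bigr)+o(1)
\qquad\text{and}\qquad
\Phi\Bigl(\frac{\sqrt3\,\rho_n^2}{\pi\check\sigma_n}-u_{1-\alpha}\Bigr)+o(1).
\]
The same formulas hold for the permutation tests which reject for large values of $\hat r_n$ and $\check r_n$.
\end{cor}

The Gaussian detection boundary of $\hat r_n$ is therefore $\max\{(h_1/n)^{1/4},(n^2h_1)^{-1/4}\}$. By \eqref{sigma},
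\[
\sigma_n^2\ge48\,\sigma_0\sqrt{\kappa/5}\;n^{-3/2},
\qquad\text{with equality for}\quad h_1=\{\kappa/(180\sigma_0^2n)\}^{1/2}.
\]
So $n^{-3/8}$ is attained. If $\rho_n=o(n^{-3/8})$, the power of the permutation test based on $\hat r_n$ tends to $\alpha$ for every bandwidth satisfying Assumption~\ref{A2}.

The boundary of $\check r_n$ is $(n^2h_1)^{-1/4}$. Given any $\rho_n\to0$ with $\sqrt n|\rho_n|\to\infty$, the test \eqref{test2} is consistent as soon as $h_1\to0$ slowly enough, for instance with $h_1=(n\rho_n^2)^{-1}$. No test is consistent when $\rho_n=O(n^{-1/2})$, because the Kullback--Leibler divergence $-\frac n2\log(1-\rho_n^2)$ is then bounded.

\begin{remark}[Effect of the boundary term]
The term $\lambda_n$ is negligible for Gaussian copulas, but not in general. Consider the copula density $1+\theta(6u^2-6u+1)(1-2v)$, where $0<\theta\le1$. Here $\Delta_C=\theta(6u^2-6u+1)v(1-v)$ and $r(C)=\theta^2/25$. Lemma~\ref{lem:weights}(iii) gives
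\[
\lambda_n(C)=-2\theta h_1\Bigl(\int_0^2\chi+o(1)\Bigr).
\]
Take $\theta=\theta_0h_1$ with $0<\theta_0<50\int_0^2\chi$, and let $nh_1^3\to\infty$. Then $\mu_n+\lambda_n$ is negative and of exact order $h_1^2\gg\sigma_n$. By Theorem~\ref{thm:main}, the power of \eqref{test1} tends to $0$, while that of \eqref{test2} tends to $1$. This applies, for example, to $h_1=n^{-0.3}$.
\end{remark}

We turn to optimality against nonparametric alternatives. Fix $\beta,L>0$. Let $\mathcal P_N$ consist of the functions in $L^2([0,1]^2)$ which, for each $v$, are polynomials in $u$ of degree less than $\beta$ on each interval $((k-1)/N,k/N]$. Define
\[
\mathcal C(\beta,L)=\Bigl\{C:\ \inf_{p\in\mathcal P_N}\|\Delta_C-p\|\le LN^{-\beta}\ \text{ for all }N\ge1\Bigr\}.
\]
By Taylor's formula, this class contains every copula for which $u\mapsto\tau(u,\cdot)\in L^2([0,1])$ is $\beta$-H\"older with constant $L$. No smoothness in $v$ is required.

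\begin{thm}\label{thm:minimax}
Let $\beta>1/4$, $L>0$ and $\epsilon_n=n^{-4\beta/(4\beta+1)}$. For $R_n>0$, put $\mathcal A_n=\{C\in\mathcal C(\beta,L):r(C)\ge R_n\epsilon_n\}$.
\begin{enumerate}
\item[(a)] Let Assumption~\ref{A1} hold, with $h_1\asymp n^{-2/(4\beta+1)}$ and $h_2=O(n^{-1/2})$. If $R_n\to\infty$, the power of the test \eqref{test2} tends to $1$ uniformly on $\mathcal A_n$.
\item[(b)] If $R_n\to0$, then for every test of asymptotic level $\alpha$, the infimum of the power over $\mathcal A_n$ is at most $\alpha+o(1)$.
\end{enumerate}
\end{thm}

\begin{remark}
We close with a comparison. The threshold $n^{-1/2}$ of Chatterjee's statistic corresponds to the limiting case $\beta=1/4$, and $\epsilon_n$ is smaller for every $\beta>1/4$. The sufficient condition of Lin and Han (2023) for consistency concerns Gaussian alternatives and forces $|\rho_n|\gg n^{-1/2}(\log n)^{3/4}$. Corollary~\ref{cor:gauss} removes the logarithm and gives the exact power.

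The test \eqref{test2} has trivial power at the order $\rho_n\asymp n^{-1/2}$ itself. Tests such as Hoeffding's have non-trivial power there (Shi et al., 2022), but their statistics do not estimate $r$. The bandwidth in Theorem~\ref{thm:minimax} depends on $\beta$, and we do not treat adaptation.
\end{remark}

\section{Outline of the proofs}

\subsection{The null central limit theorem}
The statistic $\hat r_n-b_n$ is exactly the sum of $\check r_n-\check b_n$ and a linear rank statistic carried by the boundary indices. The separation into linear, quadratic and diagonal parts, and the boundary profile $\chi$, come from Azadkia and Dette (2026). They work where the quadratic part is negligible, whereas we keep it. We approximate it by a banded quadratic form in independent variables. Apart from negligible terms, that form involves no boundary index, so the two parts are asymptotically independent.

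\subsection{Arbitrary alternatives}
Following Azadkia and Dette, we condition on the $X$-sample. In place of their Hermite expansions, we regard the $Y$-ranks as a random change of the argument of the residuals $\one\{V_i\le t\}-F_i(t)$, defined in Appendix~\ref{app:ranks}. The displacement is of order $n^{-1/2}$. Its effect on the noise is controlled by maximal inequalities, and its effect on the signal by the monotonicity of distribution functions. Neither argument uses regularity of the copula. A quantile coupling then replaces the residuals by their null versions. This is done for general copulas in Appendix~\ref{appA}. The $X$-ranks are removed in Appendix~\ref{appB}, which also contains the proofs of the power results.

\appendix

\section{Proofs of the results in Section \ref{sec2}}\label{appA}

We write $h=h_1$, $m=nh$, $S=S_2$ and $r=r(C_n)$. The letter $c$ denotes constants which depend neither on $n$ nor on the copula. The boundary indices form the set
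\[
\cB=\{i\in\{1,\dots,n\}:\ i\le2m\text{ or }i>n-2m\}.
\]
Several results use only that $(A_{ij})$ is symmetric and
\begin{equation}\label{W}
0\le A_{ij}\le\frac c{nm}\one\{|i-j|\le2m\},\qquad m\to\infty,\qquad m/n\to0 .
\end{equation}
Then every row sum is at most $c/n$. The matrix $A^\circ$ obtained by setting the diagonal to zero has $\|A^\circ\|_{\rm op}\le c/n$, and $\sum_jA_{ij}^2\le c/(n^2m)$ for every $i$.

\subsection{Kernel weights and an exact decomposition}\label{app:weights}

For $u,u'\in[0,1]$, let
\begin{equation}\label{a}
a(u,u')=\frac1h\int_0^1K\Bigl(\frac{t-u}h\Bigr)K\Bigl(\frac{t-u'}h\Bigr)dt
=\Psi\Bigl(\frac uh\wedge1,\ \frac{1-u}h\wedge1,\ \frac{u-u'}h\Bigr),
\end{equation}
where $\Psi(p,q,t)=\int_{-p}^qK(z)K(z+t)\,dz$. Then $A_{ij}=a(i/n,j/n)/(nm)$. The function $\Psi$ is bounded, vanishes for $|t|\ge2$, and satisfies $\Psi(1,1,\cdot)=K*K$. It is uniformly continuous on $[0,1]^2\times\rr$, because $K$ is bounded and translation is continuous in $L^2$.

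\begin{lmm}\label{lem:weights}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}
\item[(i)] Condition \eqref{W} holds, $A_{ii}$ is the same for all $i\notin\cB$, and $nm\sum_{i\ne j}A_{ij}^2\to\kappa$.
\item[(ii)] $|x_i|\le c\,\one\{i\in\cB\}$, $|x_{i+1}-x_i|\le c/m$ and $|x_{n+1-i}-x_i|\le c/m$.
\item[(iii)] $\max_{i\le2m}|x_i+\chi(i/m)|\to0$. Consequently, $m^{-1}\sum_ix_i\to-2\int_0^2\chi$ and $m^{-1}\sum_ix_i^2\to45\sigma_0^2$.
\end{enumerate}
\end{lmm}

\begin{proof}
Condition \eqref{W} follows from \eqref{a}. For $i\notin\cB$ we have $nmA_{ij}=(K*K)((i-j)/m)$, and every integer $j$ with $|i-j|<2m$ lies in $\{1,\dots,n\}$. As $|\cB|=O(m)=o(n)$, a Riemann sum gives (i). The first claim of (ii) follows too.

Let $f=\sum_{j=1}^nw_j$ on $\rr$. Then $0\le f\le c$ and $n\sum_jA_{ij}=n\int_0^1w_if$. We have $w_{i+1}(t+1/n)=w_i(t)$ and $w_{n+1-i}(1+1/n-t)=w_i(t)$. Hence $f(1+1/n-t)=f(t)$, and by telescoping $|f(t+1/n)-f(t)|\le c/m$. Substitution gives
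\[
n\sum_jA_{i+1,j}=n\int_{-1/n}^{1-1/n}w_i(t)f(t+1/n)\,dt,\qquad
n\sum_jA_{n+1-i,j}=n\int_{1/n}^{1+1/n}w_if .
\]
Since $w_i\le c/m$ and $n\int_\rr w_i=1$, both differ from $n\int_0^1w_if$ by $O(1/m)$. This proves (ii).

For $i\le2m$ put $p_i=(i/m)\wedge1$. By uniform continuity, uniformly in such $i$,
\[
n\sum_jA_{ij}=\frac1m\sum_{j=1}^n\Psi\Bigl(p_i,1,\frac{i-j}m\Bigr)+o(1)
=\int_{-\infty}^{i/m}\Psi(p_i,1,t)\,dt+o(1).
\]
The last integral equals $1-\chi(i/m)$, and the constant subtracted in \eqref{xi} tends to $1$. The right boundary is handled by (ii).
\end{proof}

The lemma gives $\sum_iA_{ii}=O(1/m)$ and $\sum_{i,j}A_{ij}\to1$. Also $|\bar g(v)-v|\le h_2+1/n$ on $[0,1]$. Hence $\check b_n\to0$ and $b_n\to0$.

Define
\[
y_n(t)=\bigl\langle\bar g,\ \bar K((\cdot-t)/h_2)-\bar g\bigr\rangle .
\]
This function is $1$-Lipschitz, since $0\le\bar g\le1$, and $\sum_ky_n(k/n)=0$. Insert $g_{\pi_i}=\bar g+(g_{\pi_i}-\bar g)$ in $\hat r_n$ and expand the square. The cross term is $12\sum_{i,j}A_{ij}y_n(\pi_i/n)$. It is unchanged if a constant is subtracted from all row sums, and it has null mean zero. Therefore
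\begin{equation}\label{dec1}
\hat r_n-b_n=\check r_n-\check b_n+\frac{12}n\sum_{i=1}^nx_iy_n(\pi_i/n).
\end{equation}

Next, $g_{\pi_i}-\bar g=Se_i$, where $e_i(s)=\one\{\pi_i\le ns\}-\lfloor ns\rfloor/n$ for $s\in[0,1]$. For $n$-tuples $f,f'$ of functions on $[0,1]$, put
\[
[f,f']=\sum_{i\ne j}A_{ij}\langle Sf_i,Sf'_j\rangle,\qquad
\|f\|_n^2=\frac1n\sum_i\|f_i\|^2 .
\]
Under \eqref{W} we have $|[f,f']|\le c\|f\|_n\|f'\|_n$.

Now $\check r_n/6=[e,e]+\sum_iA_{ii}\|Se_i\|^2$. The sum $\sum_i\|Se_i\|^2$ is not random, and $A_{ii}$ is constant outside $\cB$. So the diagonal term is within $c|\cB|/(nm)=O(1/n)$ of a constant. The null mean of $[e,e]$ is $O(1/n)$, since $\sum_iSe_i=0$. Thus, for every permutation,
\begin{equation}\label{dec2}
\check r_n-\check b_n=6[e,e]+O(1/n).
\end{equation}

\subsection{A central limit theorem for banded forms}

Let $W_1,W_2,\dots$ be independent and uniform on $[0,1]$. Put $\eps_i^0(t)=\one\{W_i\le t\}-t$ and
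\[
Q_n=\sum_{i\ne j}A_{ij}\langle\eps_i^0,\eps_j^0\rangle .
\]
The terms belonging to different unordered pairs are orthogonal, and
$\ee\langle\eps_1^0,\eps_2^0\rangle^2=\iint(s\wedge t-st)^2\,ds\,dt=1/90$. Hence $\var(Q_n)=\frac1{45}\sum_{i\ne j}A_{ij}^2$.

\begin{lmm}\label{lem:clt}
Assume \eqref{W} and $\var(Q_n)\asymp(nm)^{-1}$. Let $L_n=n^{-1}\sum_{i\in\cB}\phi_{n,i}(W_i)$ have uniformly bounded, centred $\phi_{n,i}(W_i)$ and $\var(L_n)\asymp m/n^2$. Then both $Q_n/\var(Q_n)^{1/2}$ and $(Q_n+L_n)/\{\var(Q_n)+\var(L_n)\}^{1/2}$ converge in law to $\mathcal N(0,1)$.
\end{lmm}

\begin{proof}
Divide the indices into blocks of $\lceil\sqrt{nm}\rceil$ consecutive integers. Let $Q_n'$ retain the pairs which lie in one block and avoid $\cB$. Only $O(m^2\sqrt{n/m})=o(nm)$ non-zero terms are removed, so $\var(Q_n-Q_n')=o(\var Q_n)$.

The $O(\sqrt{n/m})$ block sums are independent. For fixed $t$, two applications of Burkholder's inequality show that the $L^4$-norm of $\sum A_{ij}\eps_i^0(t)\eps_j^0(t)$ over a block is at most $c(\sum A_{ij}^2)^{1/2}$, summed over the same pairs. Minkowski's inequality preserves this bound after integration in $t$. The fourth moments of the block sums therefore add up to at most
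\[
c\sqrt{n/m}\,\bigl\{m\sqrt{nm}/(nm)^2\bigr\}^2=c\sqrt{m/n}\,(nm)^{-2}.
\]
By Lyapunov's theorem, $Q_n'$ is asymptotically normal, and so is $L_n$. These two variables are independent, which gives the result.
\end{proof}

\subsection{Increments and maximal inequalities}

Let $G$ be the uniform distribution function on $[0,1]$.

\begin{lmm}\label{lem:mono}
Let $F$ be the distribution function of a law on $[0,1]$, let $\delta>0$, and put $\omega(t)=F(t+\delta)-F(t-\delta)$. Then $\int_\rr\omega=2\delta$ and
\[
\int_\rr\omega^2\le8\delta^2+16\,\delta\,\|F-G\|.
\]
\end{lmm}

\begin{proof}
The first claim is Fubini's theorem. Let $I(z)=\int_\rr\{F(t+z)-F(t)\}^2dt$. An increment over length $Nz$ is a sum of $N$ non-negative increments over length $z$, so $NI(z)\le I(Nz)$. Writing $F=G+(F-G)$ gives $I(Nz)\le2(Nz)^2+8\|F-G\|^2$. Take $z=2\delta$ and $N=\lfloor\|F-G\|/\delta\rfloor+1$.
\end{proof}

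The next lemma combines standard tools: symmetrisation, L\'evy's inequality and Gaussian comparison (Ledoux and Talagrand, 1991), and decoupling (de la Pe\~na and Gin\'e, 1999). We write $|\cdot|_2$ for the Euclidean norm.

\begin{lmm}\label{lem:max}
Let $V_1,\dots,V_n$ be independent with distribution functions $F_i$. Put $\eps_i(t)=\one\{V_i\le t\}-F_i(t)$ and $\omega_i(t)=F_i(t+\delta)-F_i(t-\delta)$. Let $F(t)$ and $\omega(t)$ denote the corresponding vectors.
\begin{enumerate}
\item[(a)] For $H(s,t)=\sum_{i\ne j}A_{ij}\eps_i(s)\eps_j(t)$ and every $s$,
\[
\ee\sup_{|s'-s|\le\delta,\ t\in\rr}|H(s',t)-H(s,t)|\le c\Bigl(\sum_{i\ne j}A_{ij}^2\omega_i(s)\Bigr)^{1/2}.
\]
\item[(b)] For every $y\in\rr^n$ and every $t$,
\[
\ee\sup_{s\in\rr,\ |t'-t|\le\delta}\Bigl|\sum_{i\ne j}A_{ij}\eps_i(s)\{F_j(t')-y_j\}\Bigr|
\le c\|A^\circ\|_{\rm op}\bigl(|F(t)-y|_2+|\omega(t)|_2\bigr).
\]
\end{enumerate}
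\end{lmm}

\begin{proof}
Let $\eta_i$ be independent random signs. For fixed bounded functions $\psi_i$ and $-\infty\le s_0<s_1\le\infty$,
\begin{equation}\label{levy}
\ee\sup_{s_0\le s\le s_1}\Bigl\|\sum_i\{\eps_i(s)-\eps_i(s_0)\}\psi_i\Bigr\|_\infty
\le4\,\ee\Bigl\|\sum_i\eta_i\one\{s_0<V_i\le s_1\}\psi_i\Bigr\|_\infty .
\end{equation}
Indeed, symmetrisation costs a factor $2$. Given the $V_i$, the symmetrised process runs through partial sums of independent symmetric terms, ordered by $V_i$. L\'evy's maximal inequality costs another factor $2$.

(a) By the triangle inequality, it suffices to bound the supremum of $|H(s',t)-H(s-\delta,t)|$. Let $I$ contain each index independently with probability $1/2$. A sum over $i\ne j$ is four times the mean, over $I$, of the sum over $i\in I$ and $j\notin I$. By Jensen's inequality we may fix $I$.

Conditionally on $(V_j)_{j\notin I}$, apply \eqref{levy} on $J=(s-\delta,s+\delta]$ with $\psi_i=\sum_{j\notin I}A_{ij}\eps_j(\cdot)$. Then, conditionally on $(V_i,\eta_i)_{i\in I}$, apply it on the whole line with the constants $\psi_j=\sum_{i\in I}A_{ij}\eta_i\one\{V_i\in J\}$. The expected supremum is at most
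\[
16\,\ee\Bigl|\sum_{i\in I,\,j\notin I}A_{ij}\eta_i\eta_j\one\{V_i\in J\}\Bigr|
\le16\Bigl(\sum_{i\ne j}A_{ij}^2\omega_i(s)\Bigr)^{1/2}.
\]

(b) Put $f(t')=F(t')-F(t-\delta)$ for $|t'-t|\le\delta$. By \eqref{levy}, the left-hand side is at most
\[
4\|A^\circ\|_{\rm op}|F(t-\delta)-y|_2+4\,\ee\sup_{t'}|\eta^\top A^\circ f(t')| .
\]
The first term has the required form. In the second, replacing $\eta$ by a standard Gaussian vector costs a factor $\sqrt{\pi/2}$. The coordinates of $f$ are non-negative and non-decreasing. So for $t'\le t''$,
\[
|A^\circ\{f(t'')-f(t')\}|_2^2\le\|A^\circ\|_{\rm op}^2\{|f(t'')|_2^2-|f(t')|_2^2\}.
\]
The right-hand side is the increment variance of $\|A^\circ\|_{\rm op}B(|f(\cdot)|_2^2)$, where $B$ is a Brownian motion. By the Sudakov--Fernique inequality, a centred Gaussian process with smaller increment variances has a smaller expected supremum. Our process is symmetric and vanishes at $t'=t-\delta$. Its expected absolute supremum is therefore at most $2\|A^\circ\|_{\rm op}|f(t+\delta)|_2$, and $f(t+\delta)=\omega(t)$.
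\end{proof}

\subsection{Removal of the $Y$-ranks}\label{app:ranks}

Let $(C_n)$ be arbitrary. Let $U_1,\dots,U_n$ be independent uniform variables, independent of $(W_i)$, with order statistics $U_{(i)}$. With $\tau$ corresponding to $C_n$, put
\[
F_i=\tau(U_{(i)},\cdot),\qquad d_i=F_i-G,\qquad V_i=F_i^{-1}(W_i).
\]
The pairs $(U_{(i)},V_i)$ are distributed as a sample from $C_n$ ordered by its first coordinate. We may thus take $\pi_i$ to be the rank of $V_i$. Moreover, $\ee\|d\|_n^2=r/6$.

Write $\ee'$ for expectation given $U_1,\dots,U_n$. Under $\ee'$ the $V_i$ are independent, and we use the notation of Lemma~\ref{lem:max}. Unconditionally, their order statistics $V_{(k)}$ are those of a uniform sample. Hence, whatever the copulas,
\begin{equation}\label{dkw}
\max_k|V_{(k)}-k/n|=O_P(n^{-1/2}).
\end{equation}
Since $\eps_i(t)=\one\{W_i\le F_i(t)\}-F_i(t)$, we have $\ee'\{\eps_i(t)-\eps_i^0(t)\}^2\le|d_i(t)|$. Also $\ee\|S\eps_1^0-\eps_1^0\|^2\to0$ by dominated convergence. Therefore
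\begin{equation}\label{couple}
\ee'\|S\eps_i-\eps_i^0\|^2\le2\|d_i\|+o(1),
\end{equation}
where the $o(1)$ term is deterministic and does not depend on $i$. Set
\[
\gamma_n=(nm)^{-1/2}+r .
\]
Then $1/n=o(\gamma_n)$, and consequently $\sqrt{\gamma_n/n}=o(\gamma_n)$.

\begin{prop}\label{prop:quad}
If \eqref{W} holds and $h_2\to0$, then $[e,e]=[d,d]+Q_n+o_P(\gamma_n)$.
\end{prop}

\begin{proof}
Let $T(s)=V_{(\lfloor ns\rfloor)}$, with $V_{(0)}=0$. Almost surely,
\[
e_i(s)=\eps_i(T(s))+p_i(s),\qquad p_i(s)=F_i(T(s))-\lfloor ns\rfloor/n .
\]
Hence $[e,e]=[p,p]+2[\eps\circ T,p]+[\eps\circ T,\eps\circ T]$.

Choose $\delta=n^{-1/2}(n/m)^{1/8}$. Then $\delta\to0$ and $\delta^2=o(\gamma_n)$. By \eqref{dkw}, the event $\Omega=\{\sup_s|T(s)-s|\le\delta\}$ has probability tending to one.

Let $\nu$ be the restriction to $[0,1]^2$ of the law of $(V-h_2Z,V-h_2Z')$, where $V$ is uniform, $Z$ and $Z'$ have density $K$, and all three are independent. Both marginals of $\nu$ are dominated by Lebesgue measure, and
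\begin{equation}\label{nu}
[f,f']=\int\sum_{i\ne j}A_{ij}f_i(s)f'_j(t)\,\nu(ds,dt).
\end{equation}

\emph{Step 1: the signal.} We have $\|d\|_n^2=O_P(\gamma_n)$. Lemma~\ref{lem:mono} then gives
\[
\|\omega\|_n^2\le c(\delta^2+\delta\|d\|_n)=o_P(\gamma_n).
\]
On $\Omega$ we have $|p_i-d_i|\le\omega_i+1/n$, so $\|p-d\|_n^2=o_P(\gamma_n)$. Thus
\[
|[p,p]-[d,d]|\le c\|p-d\|_n\bigl(\|p-d\|_n+2\|d\|_n\bigr)=o_P(\gamma_n).
\]

\emph{Step 2: the cross term.} Let $\Xi(t)$ be the supremum in Lemma~\ref{lem:max}(b) with all $y_j=\lfloor nt\rfloor/n$. By \eqref{nu}, $|[\eps\circ T,p]|\le\int_0^1\Xi(t)\,dt$ on $\Omega$. That lemma and the Cauchy--Schwarz inequality give
\[
\ee'\int_0^1\Xi(t)\,dt\le\frac c{\sqrt n}\Bigl(\|d\|_n+\|\omega\|_n+\frac1n\Bigr)
=O_P\bigl(\sqrt{\gamma_n/n}\bigr)=o_P(\gamma_n).
\]
By the conditional Markov inequality, $[\eps\circ T,p]=o_P(\gamma_n)$.

\emph{Step 3: the noise.} Let $\Theta(s)$ be the supremum in Lemma~\ref{lem:max}(a). Change one argument of the symmetric function $H$ at a time. On $\Omega$ this gives
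\[
|H(T(s),T(t))-H(s,t)|\le\Theta(s)+\Theta(t).
\]
By \eqref{nu}, $|[\eps\circ T,\eps\circ T]-[\eps,\eps]|\le2\int_0^1\Theta$ on $\Omega$. Since $\int\omega_i\le2\delta$,
\[
\ee'\int_0^1\Theta(s)\,ds\le c\Bigl(2\delta\sum_{i\ne j}A_{ij}^2\Bigr)^{1/2}\le c\sqrt\delta\,(nm)^{-1/2}=o(\gamma_n).
\]

\emph{Step 4: the coupling.} We have
\[
[\eps,\eps]-Q_n=\sum_{i\ne j}A_{ij}\bigl\{\langle S\eps_i,S\eps_j\rangle-\langle\eps_i^0,\eps_j^0\rangle\bigr\}.
\]
Under $\ee'$, each summand is centred in each of $W_i$ and $W_j$. So different unordered pairs are orthogonal. All the functions involved have norm at most one, and \eqref{couple} yields
\[
\ee([\eps,\eps]-Q_n)^2\le\frac c{n^2m}\sum_i\{\ee\|d_i\|+o(1)\}\le\frac c{nm}\{\sqrt r+o(1)\}.
\]
This is $o(\gamma_n^2)$, because $(nm)^{-1}\sqrt r\le(nm)^{-1/4}\gamma_n^2$.
\end{proof}

\begin{lmm}\label{lem:lin}
Let $m\to\infty$, $m/n\to0$ and $h_2\to0$. For any deterministic $x_i$ with $|x_i|\le c\,\one\{i\in\cB\}$,
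\[
\frac1n\sum_ix_iy_n\Bigl(\frac{\pi_i}n\Bigr)
=\frac1n\sum_ix_i\langle\bar g,Sd_i\rangle
+\frac1n\sum_ix_i\Bigl(\frac16-\frac{W_i^2}2\Bigr)
+o_P\Bigl(\frac{\sqrt m}n+r\Bigr).
\]
\end{lmm}

\begin{proof}
By \eqref{dkw} and the Lipschitz property, replacing $\pi_i/n$ by $V_i$ causes an error $O_P(mn^{-3/2})=o_P(\sqrt m/n)$. Next, $\int_0^1y_n=O(1/n)$ and
\[
y_n(V_i)-\int_0^1y_n=\langle\bar g,S(\one\{V_i\le\cdot\}-G)\rangle=\langle\bar g,Sd_i\rangle+\langle\bar g,S\eps_i\rangle .
\]
Also $\langle G,\eps_i^0\rangle=1/6-W_i^2/2$. The differences $\langle\bar g,S\eps_i\rangle-\langle G,\eps_i^0\rangle$ are independent and centred under $\ee'$. By \eqref{couple} and $\|\bar g-G\|\to0$, their weighted average has second moment at most
\[
\frac c{n^2}\sum_{i\in\cB}\{\ee\|d_i\|+o(1)\}
\le\frac{c\sqrt{mnr}}{n^2}+o\Bigl(\frac m{n^2}\Bigr).
\]
Finally, $\sqrt{mnr}/n^2=m^{-1/4}(\sqrt m/n)^{3/2}r^{1/2}=o\{(\sqrt m/n+r)^2\}$.
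\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}}

Define
\begin{equation}\label{Z}
\check Z_n=\frac{6Q_n}{\check\sigma_n},\qquad
Z_n=\frac1{\sigma_n}\Bigl\{6Q_n+\frac{12}n\sum_ix_i\Bigl(\frac16-\frac{W_i^2}2\Bigr)\Bigr\}.
\end{equation}
By Lemma~\ref{lem:weights}, $\var(6Q_n)\sim\frac45\kappa/(nm)=\check\sigma_n^2$. Since $\var(W_1^2/2)=1/45$, the variance of the linear term in braces is $144\sigma_0^2(h/n)\{1+o(1)\}$. Lemma~\ref{lem:clt} shows that $Z_n$ and $\check Z_n$ converge in law to $\mathcal N(0,1)$.

We have $(nm)^{-1/2}\asymp\check\sigma_n$ and $\sqrt m/n=O(\sigma_n)$. So \eqref{dec1}, \eqref{dec2}, Proposition~\ref{prop:quad} and Lemma~\ref{lem:lin} give, for every sequence of copulas,
\begin{align}
\check r_n-\check b_n&=6[d,d]+\check\sigma_n\check Z_n+o_P(\check\sigma_n+r),\label{pre2}\\
\hat r_n-b_n&=6[d,d]+\frac{12}n\sum_ix_i\langle\bar g,Sd_i\rangle+\sigma_nZ_n+o_P(\sigma_n+r).\label{pre1}
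\end{align}
Under independence, $d=0$ and $r=0$, and the theorem follows.\qed

\subsection{Proof of Proposition~\ref{prop:LH}}

Take $m=M$ and $h_2=0$. Put $z_i=(1-(n-i)/M)_+$, and let $A_{ij}=\one\{|i-j|\le M\}/(2nM)$ for $i\ne j$. Then \eqref{W} holds off the diagonal, which is all that is used, and
\[
\sum_{j\ne i}A_{ij}=\frac1n\Bigl(1-\frac{z_i+z_{n+1-i}}2\Bigr),\qquad
\var(6Q_n)\sim\frac2{5nM}.
\]
Replacing $\pi_i$ by $n+1-\pi_i$ preserves the null law. It turns $\min\{\pi_i,\pi_j\}$ into $1+n\langle g_{\pi_i},g_{\pi_j}\rangle$. Exactly $Mz_i$ values of $k$ have $j_k(i)=i$. Use $\|g_k\|^2=1-k/n$ and
\[
\langle g_k,g_l\rangle=\langle g_k-\bar g,g_l-\bar g\rangle+y_n(k/n)+y_n(l/n)+\|\bar g\|^2 .
\]
It follows that, up to an additive constant and a deterministic factor $1+o(1)$, $\xi_{n,M}/6$ is distributed as
\[
[e,e]-\frac1n\sum_i(z_i+z_{n+1-i})y_n\Bigl(\frac{\pi_i}n\Bigr)-\frac1n\sum_iz_i\Bigl(\frac{\pi_i}n-\frac12\Bigr).
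\]
This expression has mean $O(1/n)$. On the other hand, $\ee\xi_{n,M}=0$, as one checks from $\ee\min\{\pi_1,\pi_2\}=(n+1)/3$ and $\ee\pi_1=(n+1)/2$. The additive constant is thus $O(1/n)$, which is negligible.

Under independence $V_i=W_i$. By Proposition~\ref{prop:quad}, Lemma~\ref{lem:lin} and \eqref{dkw}, the expression equals $Q_n+L_n+o_P\{(nM)^{-1/2}+\sqrt M/n\}$, where
\[
L_n=\frac1n\sum_i\Bigl\{z_{n+1-i}\Bigl(\frac{W_i^2}2-\frac16\Bigr)+z_i\Bigl(\frac{(1-W_i)^2}2-\frac16\Bigr)\Bigr\}.
\]
Since $\sum_iz_i^2\sim M/3$, we have $\var(6L_n)\sim8M/(15n^2)$. Lemma~\ref{lem:clt} completes the proof.\qed

\section{Proofs of the results in Section \ref{sec3}}\label{appB}

\subsection{Proof of Theorem~\ref{thm:main}}

In view of \eqref{Z}--\eqref{pre1}, it remains to prove the following lemma.

\begin{lmm}
Under Assumptions~\ref{A1} and~\ref{A2}, for any sequence $(C_n)$,
\[
6[d,d]=\mu_n(C_n)+o_P(\gamma_n),\qquad
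\frac{12}n\sum_ix_i\langle\bar g,Sd_i\rangle=\lambda_n(C_n)+o_P(\gamma_n).
\]
\end{lmm}

\begin{proof}
Write $\Delta=\Delta_{C_n}$, and let $R_i$ be the rank of $U_i$. Put
\[
D(u)=\|\Delta(u,\cdot)\|^2\le1,\qquad
\Gamma(u,u')=\langle S\Delta(u,\cdot),S\Delta(u',\cdot)\rangle .
\]
Then $\ee D(U_1)=r/6$, $|\Gamma(u,u')|\le\sqrt{D(u)D(u')}$, and
\[
[d,d]=\frac1{nm}\sum_{i\ne j}a(R_i/n,R_j/n)\,\Gamma(U_i,U_j).
\]

\emph{Step 1: replacing ranks in the weights.} We claim that, uniformly in $u\in[0,1]$,
\begin{equation}\label{ranks}
\frac1m\,\ee\Bigl[\sum_{j\ge2}|a(R_1/n,R_j/n)-a(U_1,U_j)|\ \Big|\ U_1=u\Bigr]\to0 .
\end{equation}
Condition also on $U_2=u'$, where $|u-u'|\le3h$. Then $R_1-1-\one\{u'<u\}$ is binomial with parameters $(n-2,u)$, and $|R_1-R_2|-1$ is binomial with parameters $(n-2,|u-u'|)$. Chebyshev's inequality shows that
\[
\frac{R_1-R_2}m-\frac{u-u'}h,\qquad
\Bigl(\frac{R_1}m\wedge1\Bigr)-\Bigl(\frac uh\wedge1\Bigr),\qquad
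\Bigl(\frac{n-R_1}m\wedge1\Bigr)-\Bigl(\frac{1-u}h\wedge1\Bigr)
\]
tend to zero in probability, uniformly in $(u,u')$. For the second difference, note that $\ee(R_1-nu)^2\le cm$ if $u\le2h$, while $\pp(R_1<m)\le c/m$ if $u>2h$. The third is analogous. By \eqref{a} and the uniform continuity and boundedness of $\Psi$, the indices with $|U_j-u|\le3h$ contribute at most $(n/m)\,6h\,o(1)=o(1)$ to \eqref{ranks}.

If $|U_j-u|>3h$, then $a(u,U_j)=0$, and $a(R_1/n,R_j/n)\ne0$ requires $|R_j-R_1|<2m$. There are at most $4m$ such indices. There are none unless one of $(u,u+3h]$ and $[u-3h,u)$ lies in $[0,1]$ and contains fewer than $2m$ sample points. By Chebyshev's inequality this has probability $O(1/m)$. This proves \eqref{ranks}.

Since $a$ is symmetric and $|\Gamma(u,u')|\le\{D(u)+D(u')\}/2$, \eqref{ranks} implies
\[
\ee\Bigl|[d,d]-\frac1{n^2}\sum_{i\ne j}k(U_i,U_j)\Bigr|=o(r),\qquad\text{where } k=a\Gamma/h .
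\]

\emph{Step 2: the $U$-statistic.} By \eqref{a}, $\ee k(U_1,U_2)=\|S_1S_2\Delta\|^2$. Moreover, $|\ee k(u,U_2)|\le c\sqrt{D(u)}$ and $\ee k(U_1,U_2)^2\le cr/h$. The variance formula for $U$-statistics bounds the variance of $n^{-2}\sum_{i\ne j}k(U_i,U_j)$ by
\[
c\Bigl(\frac rn+\frac r{n^2h}\Bigr)\le\frac{cr}n=o(\gamma_n^2).
\]
Its mean is $(1-1/n)\mu_n(C_n)/6$, and $\mu_n(C_n)\le r$. This proves the first assertion.

\emph{Step 3: the linear term.} Put $\psi(u)=\langle\bar g,S\Delta(u,\cdot)\rangle$, so that $\psi^2\le D$. The sum in question is $12n^{-1}\sum_ix_{R_i}\psi(U_i)$. Let $J=\lceil nU_1\rceil$. By Lemma~\ref{lem:weights}(ii),
\[
|x_{R_1}-x_J|\le\frac cm|R_1-J|\bigl(\one\{R_1\in\cB\}+\one\{J\in\cB\}\bigr).
\]
Each of the two events has probability $O(h)$. Given either of them, $\ee(R_1-J)^2\le cm$. To see this, use the binomial law of $R_1-1$ given $U_1$ for the second event, and the beta law of $U_1$ given $R_1$ for the first. Hence $\ee(x_{R_1}-x_J)^2\le ch/m=c/n$.

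By the Cauchy--Schwarz inequality, replacing $x_{R_i}$ by $x(U_i)$ causes an $L^1$-error $O(\sqrt{r/n})$. The resulting average of independent terms has mean $\lambda_n(C_n)$ and variance $O(r/n)$. Since $\sqrt{r/n}=o(\gamma_n)$, the proof is complete.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:power} and~\ref{cor:gauss}}

Parts (a) and (b) of Corollary~\ref{cor:power} follow from Theorem~\ref{thm:main}, because convergence in law to $\mathcal N(0,1)$ is uniform for distribution functions.

Strong convergence of contractions is uniform on compact sets. For a regular sequence we therefore have $\mu_n(C_n)=r\{1+o(1)\}$, and \eqref{exp2} becomes
\begin{equation}\label{reg}
\check r_n-\check b_n=r\{1+o_P(1)\}+\check\sigma_n\{\check Z_n+o_P(1)\}.
\end{equation}
Part (c) follows by passing to subsequences along which $r/\check\sigma_n$ converges in $[0,\infty]$.

For the Gaussian copula, put $p=\Phi^{-1}(u)$, $q=\Phi^{-1}(v)$ and $z=(q-\rho p)/\sqrt{1-\rho^2}$. Then $\Delta_\rho(u,v)=\Phi(z)-v$. For $|\rho|\le1/2$, the first two $\rho$-derivatives of $z$ are bounded by $c(|p|+|z|)$. Hence $|\partial_\rho^2\Phi(z)|\le c(1+p^2)$. With $\varphi=\Phi'$, this gives
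\[
\|\Delta_\rho-\rho\dot\Delta\|\le c\rho^2,\qquad
\dot\Delta(u,v)=-p\,\varphi(q),\qquad
6\|\dot\Delta\|^2=6\int\varphi^3=\frac{\sqrt3}\pi .
\]
After enlarging $c$, the bound holds for all $|\rho|<1$. The map $\rho\mapsto\Delta_\rho$ extends continuously to $[-1,1]$ in $L^2$ and vanishes only at $\rho=0$. So every Gaussian sequence is regular. Moreover $r\asymp\rho_n^2$, and $r\sim\sqrt3\rho_n^2/\pi$ if $\rho_n\to0$.

Next, $\dot\Delta(1-u,v)=-\dot\Delta(u,v)$. Lemma~\ref{lem:weights}(ii) gives $\|x\|\le c\sqrt h$ and $\|x-x(1-\cdot)\|\le c\sqrt h/m\le c\sigma_n$. Therefore
\[
|\lambda_n(C_n)|\le c\bigl(|\rho_n|\sigma_n+\sqrt h\,\rho_n^2\bigr)=o(\sigma_n+\rho_n^2),
\]
where we used $|\rho_n|\sigma_n\le\sqrt{\sigma_n}\,(\sigma_n+\rho_n^2)$. Thus \eqref{reg} also holds for $\hat r_n-b_n$, with $\sigma_n$ and $Z_n$ on the right. Both power formulas follow. Along subsequences on which $\rho_n$ stays away from zero, both sides of each formula tend to one.

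Finally, the permutation distribution of a rank statistic is its null distribution, whatever the data. By Theorem~\ref{thm:null}, the permutation critical values are $b_n+\sigma_n\{u_{1-\alpha}+o(1)\}$ and $\check b_n+\check\sigma_n\{u_{1-\alpha}+o(1)\}$. The limiting powers are therefore unchanged.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

(a) Assumption~\ref{A2} holds because $\beta>1/4$, and $\check\sigma_n\asymp h^{2\beta}\asymp\epsilon_n$. Take any $C_n\in\mathcal A_n$ and write $\Delta=\Delta_{C_n}$. Then $r/\check\sigma_n\to\infty$. By \eqref{exp2}, it suffices to show that $\mu_n(C_n)/r\to1$. This will follow from
\[
\|S_l\Delta-\Delta\|=o(\|\Delta\|),\qquad l=1,2 .
\]

For $l=2$ we may assume $h_2>0$. Apply Lemma~\ref{lem:mono} to $F=\tau(u,\cdot)$ with $\delta=h_2$. For $|z|\le1$ we have $|\Delta(u,v-h_2z)-\Delta(u,v)|\le\omega(v)+h_2$. Integration in $u$ gives $\|S_2\Delta-\Delta\|^2\le c(h_2^2+h_2\|\Delta\|)$. This is $o(r)$, because $h_2^2=O(1/n)=o(r)$.

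For $l=1$, take $N=\lceil(hr^{1/(2\beta)})^{-1/2}\rceil$. Since $r/h^{2\beta}\to\infty$, we have $Nh\to0$ and $N^{-\beta}=o(\sqrt r)$. Let $p$ be the orthogonal projection of $\Delta$ on $\mathcal P_N$.

Consider a polynomial $P$ of degree less than $\beta$ on an interval of length $1/N$, extended by zero. Equivalence of norms gives $\sup P^2\le cN\|P\|^2$ and $\sup(P')^2\le cN^3\|P\|^2$ on that interval. Hence $\int\{P(u-t)-P(u)\}^2du\le cN|t|\,\|P\|^2$ for $|t|\le1/N$. At each point, at most two of the pieces of $p$ contribute to such a difference. Thus $\|S_1p-p\|^2\le cNh\|p\|^2$, and
\[
\|S_1\Delta-\Delta\|\le2LN^{-\beta}+c\sqrt{Nh}\,\|\Delta\|=o(\|\Delta\|).
\]

(b) We use the mixture method of Ingster (1993). Fix a smooth function $\phi$ with compact support in $(0,1)$, $\int\phi=0$ and $\int\phi^2=1$. Let $\theta=(5R_n\epsilon_n)^{1/2}$ and $N=\lfloor(c_0/\theta)^{1/\beta}\rfloor$, where $c_0>0$ is a small constant. For $\zeta\in\{-1,1\}^N$ and large $n$,
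\[
1+\theta(1-2v)\sum_{k=1}^N\zeta_k\phi(Nu-k+1)
\]
is the density of a copula $C_\zeta$. It satisfies
\[
\Delta_{C_\zeta}(u,v)=\theta v(1-v)\sum_k\zeta_k\phi(Nu-k+1),\qquad
r(C_\zeta)=\theta^2/5=R_n\epsilon_n .
\]
For $N'\le N$, the distance of $\Delta_{C_\zeta}$ from $\mathcal P_{N'}$ is at most $\theta\le c_0N'^{-\beta}$. For $N'>N$, Taylor's formula bounds it by $c\theta(N/N')^{\lceil\beta\rceil}\le cc_0N'^{-\beta}$. So $C_\zeta\in\mathcal A_n$ if $c_0$ is small enough.

Take uniform marginals, and let $\bar L$ be the average over $\zeta$ of the likelihood ratios with respect to independence. With $\zeta,\zeta'$ independent and uniform,
\[
\ee_0\bar L^2=\ee\Bigl(1+\frac{\theta^2}{3N}\sum_k\zeta_k\zeta_k'\Bigr)^n
\le\cosh\Bigl(\frac{n\theta^2}{3N}\Bigr)^N\le\exp\Bigl(\frac{n^2\theta^4}{18N}\Bigr).
\]
Now $n^2\theta^4/N\asymp n^2\theta^{4+1/\beta}\asymp R_n^{(4\beta+1)/(2\beta)}\to0$. Hence $\ee_0|\bar L-1|\to0$. The average power of any test over the $C_\zeta$ therefore exceeds its level by at most $o(1)$.\qed

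\end{document}
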